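\documentclass[11pt,hidelinks]{article}

\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage{hyperref}
\usepackage{dsfont}
\usepackage{cite}
\usepackage[textwidth=480pt,textheight=650pt,centering]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\inv}{^{-1}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\1}{\mathds{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
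\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\I}{\mathsf{I}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\m}{\mathsf{m}}

\title{Spread-out Ising and self-avoiding walk models have \\
random walk correlation functions for every decay exponent, \\
but percolation does not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu proved that, above the upper critical dimension, the two-point function of a spread-out model on $\Zd$ with couplings of order $|x|^{-(d+\alpha)}$ is a constant multiple of a random walk two-point function, provided that $\alpha$ is not too large.
We decide all the remaining values of $\alpha$.
For the Ising model and the self-avoiding walk with $d>4$, the representation holds for every $\alpha$, and also for finite-range couplings.
The reason is that the lace function is, away from the origin, close to a positive multiple of the cube of the two-point function.
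For percolation with $d>6$, the condition $\alpha\le d-4$ is sharp: for larger $\alpha$, no random walk represents the critical two-point function.
We also find, up to constants, the value of the susceptibility at which the representation breaks down.
\end{abstract}

\section{Introduction and results}
\subsection{Introduction}

Above the upper critical dimension $d_c$, the two-point function $G_p$ of a lattice model resembles the Green function of a random walk.
The lace expansion makes this precise asymptotically, both for short-range models \cite{HHS03,Hara08,Saka07,LS-spread,LS-crossover} and for long-range models \cite{CS15,CS19}.
Random walk comparisons are also the basis of the recent approach of \cite{DMPS26}.
When the couplings decay like $\abs x^{-(d+\alpha)}$, one has $d_c=2(\alpha\wedge2)$ for the Ising model and the self-avoiding walk (SAW), and $d_c=3(\alpha\wedge 2)$ for percolation.

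Building on an observation of Chen and Sakai \cite{CS19}, Liu \cite{Liu25} discovered that the resemblance can be an identity.
We say that $G_p$ has a \emph{random walk representation} if there are $A_p>0$, $\mu_p\in[0,1]$, and a probability distribution $P$ on $\Zd$ such that
\begin{equation} \label{eq:rep}
G_p(x)=A_pS_{\mu_p}(x)\quad(x\in\Zd),
\qquad\text{where}\quad S_\mu=\sum_{n=0}^\infty\mu^nP^{*n}.
\end{equation}
The main theorem of \cite{Liu25} gives \eqref{eq:rep} for sufficiently spread-out models and all $p\in[\half,p_c]$, when $d>d_c$ and
\begin{equation} \label{eq:Liu}
\alpha\le\begin{cases}
2\vee(2d-6)&(\text{Ising, SAW})\\
2\vee(d-4)&(\text{percolation}).
\end{cases}
\end{equation}
Condition \eqref{eq:Liu} makes the tail of the coupling heavy enough to dominate the absolute value of the lace function.
Outside this range, the validity of \eqref{eq:rep} depends on the \emph{sign} of the lace function, which the usual diagrammatic estimates do not determine.

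In this paper we determine the sign, and the answer depends on the model.
For the Ising model and the self-avoiding walk, the lace function is positive at every $x\neq0$, so \eqref{eq:Liu} can be dropped and no heavy tail is needed.
For percolation it takes negative values, and \eqref{eq:Liu} is necessary.

\smallskip\noindent\textbf{Notation.}
The relations $f\lesssim g$ and $f=O(g)$ mean $f\le Cg$ and $\abs f\le Cg$, and $f\asymp g$ means $f\lesssim g\lesssim f$.
Unless stated otherwise, constants depend only on $d$, on the constant $K_D$ below, and, for percolation, on $\alpha$.
Powers $f^n$ are pointwise, $f^{*n}$ is a convolution power, and $\delta(x)=\delta_{0,x}$.
The Fourier transform is $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$ for $k\in[-\pi,\pi]^d$.
Given the spread-out parameter $L\ge1$, we put
\begin{equation}
\nn x=1\vee\frac{\abs x}L,\qquad
\varrho_\alpha(x)=\frac1{L^d\nn x^{d+\alpha}},\qquad
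k_L=1\wedge L\abs k,\qquad
B_R=\{x\in\Zd:\norm x_\infty\le R\}.
\end{equation}

\subsection{The models}

\begin{assumption} \label{ass:D}
The probability distribution $D$ on $\Zd$ is invariant under permutations and sign changes of the coordinates, and $D(0)=0$. For some $K_D\ge1$,
\begin{align}
\label{eq:D_lower}
D(x)&\ge K_D\inv L^{-d}&&(x\in B_L\setminus\{0\}),\\
\label{eq:D_avg}
D(x)&\le K_DL^{-d}\sum_{y\in B_L}D(x+y)&&(x\in\Zd).
\end{align}
\end{assumption}

The assumption holds for every $\alpha>0$ when $D(x)\asymp\varrho_\alpha(x)$ for $x\ne0$, as in \cite{Liu25}.
It also holds for the uniform distribution on $B_L\setminus\{0\}$, and for exponential or Gaussian profiles of width $L$.
It is preserved by convex combinations.

Let $J=pD$.
For the self-avoiding walk, $G_p(x)$ is the sum of $\prod_jJ(\omega_j-\omega_{j-1})$ over self-avoiding paths $\omega$ from $0$ to $x$.
For percolation, bonds $\{x,y\}$ are occupied independently with probability $J(y-x)$, and $G_p(x)=\P_p(0\leftrightarrow x)$.
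For the Ising model, $G_p(x)$ is the infinite-volume limit of $\langle\sigma_0\sigma_x\rangle$ for the weight $\exp\{\half\sum_{u,v}J(v-u)\sigma_u\sigma_v\}$, with free boundary conditions.\footnote{
Thus our $p$ is the inverse temperature. The parameter of \cite{Liu25} is $\sum_x\tanh J(x)\le p$, so the range of temperatures considered there is contained in ours.}

In all cases $G_p(0)=1$, and the susceptibility $\chi(p)=\sum_xG_p(x)$ is finite exactly when $p<p_c$, where $p_c\ge1$.
We use the standard facts that $G_p(x)\uparrow G_{p_c}(x)$ and $\chi(p)\uparrow\infty$ as $p\uparrow p_c$.

\subsection{Main results}

Let $\kappa=1$ for the self-avoiding walk and $\kappa=\frac23$ for the Ising model.

\begin{theorem} \label{thm:main}
Consider the Ising model or the self-avoiding walk with $d>4$.
Let $D$ obey Assumption~\ref{ass:D}, with $L\ge L_0(d,K_D)$.
For every $p\in[\half,p_c]$, the representation \eqref{eq:rep} holds with $P(0)=0$ and
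\begin{equation} \label{eq:kernel}
\frac{\mu_p}{A_p}P(x)=pD(x)+\bigl[\kappa+O(L^{-d})\bigr]G_p(x)^3\qquad(x\ne0),
\end{equation}
uniformly in $p$ and $x$. In addition,
\begin{equation} \label{eq:params}
A_p,\ \frac{\mu_p}p=1+O(L^{-d}),\qquad\mu_{p_c}=1,\qquad1-\mu_p\asymp p_c-p.
\end{equation}
\end{theorem}

\begin{theorem} \label{thm:perc}
Consider percolation with $d>6$ and $\alpha>d-4$.
Let $D$ obey Assumption~\ref{ass:D} and $D\le K_D\varrho_\alpha$, with $L\ge L_0(d,\alpha,K_D)$.
Put $\chi_*=L^{2d/(\alpha+4-d)}$.
There are constants $c,C>0$ for which the following hold for $p\in[\half,p_c]$.
\begin{enumerate}
\item[(i)] If $\chi(p)\ge C\chi_*$, and in particular if $p=p_c$, then $G_p$ has no random walk representation.
\item[(ii)] If $\chi(p)\le c\chi_*$, and if $D(x)\ge K_D\inv\varrho_\alpha(x)$ for $x\neq0$, then $G_p$ has a random walk representation.
\end{enumerate}
\end{theorem}

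Part~(i) includes the finite-range spread-out model.
Together with \cite[Theorem~1.2]{Liu25}, which covers \eqref{eq:Liu}, the two theorems give a complete classification.
Indeed, when $d>d_c$ and \eqref{eq:Liu} fails, we have $\alpha>2$ and hence $d>4$ (Ising, SAW) or $d>6$ (percolation).

\begin{corollary} \label{cor:class}
Consider the long-range models of \cite{Liu25}, with any $\alpha>0$, $d>d_c$, and $L$ sufficiently large.
For the Ising model and the self-avoiding walk, \eqref{eq:rep} always holds for all $p\in[\half,p_c]$.
For percolation, it does so if and only if $\alpha\le2\vee(d-4)$.
\end{corollary}

Theorem~\ref{thm:main} also yields two inequalities that have no error terms.
The first is Griffiths' inequality for the Ising model, and we obtain it for the self-avoiding walk as well.
The second is the infrared bound of \cite{FSS76} with its Gaussian constant, here without reflection positivity.

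\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, for $p\in[\half,p_c)$,
\begin{equation}
G_p(x+y)\ge G_p(x)G_p(y),\qquad
\hat G_p(k)\le\frac1{\chi(p)\inv+p[1-\hat D(k)]}.
\end{equation}
\end{corollary}

\begin{proof}
Since $G_p(0)=1$, the ratio $G_p(x)=S_{\mu_p}(x)/S_{\mu_p}(0)$ is the probability that the killed walk visits $x$.
The strong Markov property gives the first inequality.
The second follows from \eqref{eq:kernel} and the identity $1/\hat G_p(k)=\chi(p)\inv+A_p\inv\mu_p\sum_xP(x)(1-\cos k\cdot x)$.
\end{proof}

\begin{remark}
Like those of \cite{Liu25}, our results need $L$ to be large.
For the self-avoiding walk, the sign in \eqref{eq:kernel} is not a property of general graphs.
On a $4$-cycle with small edge weight $t$, the inverse of the two-point matrix has the entry $2t^6+O(t^8)>0$ between opposite corners, so this matrix is not a Green function.
We have not been able to decide whether \eqref{eq:rep} holds for every Ising ferromagnet.
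\end{remark}

\subsection{Lace expansion}

For each model we will construct a \emph{lace function} $\Pi_p\in\ell^1(\Zd)$ such that
\begin{equation} \label{eq:lace}
G_p=\delta+J*G_p+\Pi_p*G_p.
\end{equation}
As in \cite{Liu25}, we rewrite this equation as
\begin{equation} \label{eq:Q}
G_p=A\delta+Q*G_p,\qquad A=\frac1{1-\Pi_p(0)},\qquad Q=A(J+\Pi_p\1_{x\ne0}).
\end{equation}
When $\chi(p)<\infty$, summation gives $\hat Q(0)=1-A/\chi(p)$. If also $A>0$ and $Q\ge0$, iteration gives \eqref{eq:rep} with $\mu_pP=Q$.

Conversely, a bounded function has at most one convolution inverse in $\ell^1$, by associativity.
If \eqref{eq:rep} holds, then both $A_p\inv(\delta-\mu_pP)$ and $\delta-J-\Pi_p$ are inverses of $G_p$. Therefore
\begin{equation} \label{eq:necessary}
\text{\eqref{eq:rep} implies that}\quad J(x)+\Pi_p(x)\ge0\quad\text{for all }x\ne0.
\end{equation}

Formal perturbation theory suggests the signs.
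The first nonlocal diagram is the three-line (sunset) diagram for the Ising model and the self-avoiding walk, which is positive.
For percolation it is a two-line diagram, with coefficient $\half-1=-\half$.
Our task is to show that these diagrams dominate all the others.

\subsection{Strategy of proof}

The standard $x$-space analysis bounds diagrams by powers of the critical upper bound on $G_p$.
This cannot prove \eqref{eq:kernel} below $p_c$, where $G_p(x)^3$ is much smaller than the resulting error terms.
We instead bound every diagram by a small multiple of $G_p(x)^3$ itself.

For an even function $F>0$, let $\I(F)$ be the smallest $\eps$ such that
\begin{equation} \label{eq:I}
F(y)F(x-y)\le\eps F(x),\qquad(F^2*F^2)(x)\le\eps F(x)^2\qquad\text{for all }x,y.
\end{equation}
We apply this to $F=J*G_p$, and close a bootstrap argument with two implications.
First, if $\I(F)$ is small, then $\Pi_p\approx\kappa G_p^3$ away from $0$, so $G_p$ has a random walk representation (Proposition~\ref{prop:lace}).
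Second, if $G_p$ has such a representation, then $F^2*F^2/F^2$ is comparable to the expected number of intersections of two independent random walk bridges.
This number is $O(L^{-d})$ when $d>4$, whatever the endpoint (Proposition~\ref{prop:bridge}).
The argument never needs to know how $G_p$ decays.

Sakai's lace expansion for the Ising model \cite{Saka07,Saka22} uses random currents.
To identify the leading term, we use a different expansion, which treats the Ising model and the self-avoiding walk together and reduces to that of \cite{BS85} in spirit for the latter.
It starts from a version of the random walk representation of Brydges, Fr\"ohlich and Spencer \cite{BFS82}.
The idea of basing a lace expansion on that representation, and of controlling it by correlation inequalities, is due to Brydges, Helmuth and Holmes \cite{BHH21}, who treated the weakly coupled $\abs\varphi^4$ model.

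For percolation, \eqref{eq:necessary} shows that one bad point $x$ is enough, so polynomial bounds suffice.
We use the Hara--Slade expansion \cite{HS90} and estimate its first two coefficients more precisely.

Section~\ref{sec:RW} contains the random walk estimates. Theorems~\ref{thm:main} and~\ref{thm:perc} are proved in Sections~\ref{sec:main} and~\ref{sec:perc}. The appendix collects some subcritical estimates.

\section{Random walk two-point function} \label{sec:RW}

\subsection{Intersections of bridges}

Let $\T=(\Z/N\Z)^d$ with $N>8L$.
A summable function on $\Zd$ is regarded as a function on $\T$ by summing over each residue class.
This \emph{periodisation} commutes with convolution.

\begin{proposition} \label{prop:bridge}
Let $d>4$ and $\mu_0<1$, and let $D$ obey Assumption~\ref{ass:D} with $L$ large.
Let $Q:\T\to[0,\infty)$ be even with $\norm Q_1\le\mu_0$, and put $S=\sum_{n\ge0}Q^{*n}$ and $T=S-\delta$.
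Suppose that
\begin{equation} \label{eq:bridge_hyp}
Q\ge\tfrac14D,\qquad T\le2D*S.
\end{equation}
Then $\I(T)\le K_0L^{-d}$ for all $N\ge N_0(d,K_D,L,\mu_0)$, where $K_0$ depends only on $d$ and $K_D$.
\end{proposition}

\begin{proof}
\emph{A Harnack inequality.}
By \eqref{eq:D_lower}, $D^{*3}\gtrsim L^{-d}$ on $B_{2L}$.
With \eqref{eq:D_avg}, this gives $D(z+y)\lesssim D^{*4}(z)$ for $y\in B_L$, first on $\Zd$ and then on $\T$.
Hence \eqref{eq:bridge_hyp} implies $T(z+y)\lesssim(Q^{*4}*S)(z)\le T(z)$, and so
\begin{equation} \label{eq:Harnack}
T(z+y)\asymp T(z)\qquad(z\in\T,\ y\in B_L).
\end{equation}
Fix $x$ and put $g(y)=T(y)T(x-y)/T(x)$. We need to bound $\norm g_\infty$ and $\norm g_2^2$ by $O(L^{-d})$.
Let $\upsilon$ be the uniform distribution on $B_L$.
By \eqref{eq:Harnack} we have $g\lesssim\upsilon*g$, and in particular $\norm g_\infty\lesssim L^{-d/2}\norm g_2$.
It therefore suffices to prove that
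\begin{equation} \label{eq:bridge_goal}
\norm{\upsilon*g}_2\lesssim L^{-d/2}.
\end{equation}

\emph{The bridge.}
Consider the random path $(X_0,\dots,X_n)$ from $0$ to $x$, of random length $n\ge1$ and with steps $Y_j=X_j-X_{j-1}$, that has probability $T(x)\inv\prod_jQ(Y_j)$.
Then $g(y)=\sum_{i\ge1}\P(X_i=y,\,n>i)$.
The law is invariant under reversal of the order of the steps, so
\begin{equation} \label{eq:gi}
g(y)\le\sum_{i\ge1}[g_i(y)+g_i(x-y)],\qquad g_i(y)=\P(X_i=y,\ n\ge2i).
\end{equation}

Let $l=\lfloor L/4\rfloor$, $B=\{1,\dots,4l\}^d$, and $B'=\{l+1,\dots,3l\}^d$.
On $B$ we have $Q\ge a:=(4K_DL^d)\inv$.
Independently \emph{mark} each step $Y_j\in B$ with probability $a/Q(Y_j)$.
A marked step then has weight $a$, whatever its value in $B$.
Call the index $j$ \emph{good} if $Y_j$ is marked and lies in $B'$, or if $j>n$.
Given the first $j-1$ steps and their marks, and given $n\ge j$, the probability that $j$ is good is
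\begin{equation}
\sum_{y\in B'}\frac{a\,S(x-X_{j-1}-y)}{T(x-X_{j-1})}\ge c>0,
\end{equation}
by \eqref{eq:Harnack}.
The indicators of the good indices thus dominate independent Bernoulli variables with parameter $c$.

\emph{Resampling.}
Fix $i$. On the event $n\ge2i$, let $\mathcal M$ be the set of $j\le i$ such that $Y_j$ and $Y_{j+i}$ are both marked and $Y_j+Y_{j+i}\in B'+B'$.
Then $\abs{\mathcal M}$ is at least the number of $j\le i$ for which $j$ and $j+i$ are both good, and that number dominates a Binomial$(i,c^2)$ variable.

Condition on $n$, the marks, the set $\mathcal M$, the sums $Y_j+Y_{j+i}$ for $j\in\mathcal M$, and all steps outside these pairs.
The steps $(Y_j)_{j\in\mathcal M}$ are then independent.
Each is uniform on a box $B\cap(z-B)$ with $z\in B'+B'$, and every side of such a box has more than $2l$ points.
The characteristic function of each of these steps is therefore at most $e^{-c'k_L^2}$ in modulus.
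By Parseval's identity on $\T$, the conditional law $\mathcal L$ of $X_i$ obeys
\begin{equation}
\norm{\upsilon*\mathcal L}_2^2\le\frac1{N^d}\sum_k\abs{\hat\upsilon(k)}^2e^{-2c'\abs{\mathcal M}k_L^2}
\lesssim\frac1{L^d(1+\abs{\mathcal M})^{d/2}}+\frac1{N^d}.
\end{equation}
Here we used $\abs{\hat\upsilon}\le1$ for $\abs k\le1/L$, and $\norm\upsilon_2^2\lesssim L^{-d}$ for the other $k$.
Minkowski's inequality now gives
\begin{equation}
\norm{\upsilon*g_i}_2\lesssim L^{-d/2}i^{-d/4}+N^{-d/2}\,\P(n\ge2i).
\end{equation}
Since $d>4$, it follows from \eqref{eq:gi} that $\norm{\upsilon*g}_2\lesssim L^{-d/2}+N^{-d/2}\,\E n$.

Finally, a nearest-neighbour path shows that $T(x)\ge a^{dN}$, so $\P(n\ge j)\le a^{-dN}\mu_0^j/(1-\mu_0)$.
Thus $\E n\le C(d,K_D,L,\mu_0)N$, and \eqref{eq:bridge_goal} holds for large $N$.
\end{proof}

\subsection{Signed kernels}

For percolation, the kernel $Q$ of \eqref{eq:Q} can take negative values.
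Let $d>6$, $\theta>0$, and $\xi\in[1,\infty)$, and define
\begin{equation} \label{eq:psi}
\psi(x)=\frac1{L^d\nn x^{d-2}}\Bigl(1+\frac{\nn x}\xi\Bigr)^{-\theta}.
\end{equation}
The next proposition plays the role of the deconvolution theorems of \cite{HHS03,Hara08,LS-spread}.
Its proof uses the classical method of truncation and tilting \cite{Naga79}.

\begin{proposition} \label{prop:signed}
Let $c_0\in(0,1)$, and let $Q:\Zd\to\R$ be even, with
\begin{equation} \label{eq:signed_hyp}
\abs Q\le c_0\inv L^d\psi^2,\qquad\abs{\hat Q(k)}\le\exp\{-c_0(\xi^{-2}+k_L^2)\}.
\end{equation}
Then $\sum_{n\ge1}\abs{Q^{*n}}\le K_1\psi$, where $K_1$ depends only on $d,\theta,c_0$.
\end{proposition}

\begin{proof}
Since $d\ge7$, the first hypothesis gives
\begin{equation} \label{eq:moments}
\sum_y\abs{Q(y)}\,\nn y^{5/2}\lesssim1,\qquad\sum_yQ(y)^2\nn y\lesssim L^{-d}.
\end{equation}
Suppose that a function $Q'$ satisfies $\norm{Q'}_2^2\lesssim L^{-d}$ and $\abs{\hat Q'(k)}\le e^{a-ck_L^2}$, with $\abs a\lesssim1$. Splitting the integral at $\abs k=1/L$ gives
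\begin{equation} \label{eq:sup}
\int_{[-\pi,\pi]^d}\abs{\hat Q'(k)}^n\,dk\lesssim L^{-d}n^{-d/2}e^{an}\qquad(n\ge2).
\end{equation}
Fix $x$, and put $R=\nn x$, $R_\xi=1+R/\xi$, and $n_0=R^2/R_\xi$.
The term $n=1$ is $O(\psi(x))$ because $L^d\psi\le1$.
For bounded $R$, the claim follows from \eqref{eq:sup}, so we assume that $R$ is large.
Since $n_0/\xi^2\ge R_\xi-2$, the terms with $n>n_0$ contribute at most a multiple of $L^{-d}n_0^{1-d/2}e^{-c_0R_\xi}\lesssim\psi(x)$.

Now let $2\le n\le n_0$.
Put $\zeta=1/(2d+4\theta)$, $Q_1(y)=Q(y)\1_{\nn y\le\zeta R}$, and $Q_2=Q-Q_1$. Then
\begin{equation}
\norm{Q_2}_1\lesssim R^{-2},\qquad\norm{Q_2}_2\lesssim L^{-d/2}R^{4-3d/2}R_\xi^{-\theta}.
\end{equation}
In particular, \eqref{eq:sup} applies to $Q_1$ with $a=O(R^{-2})$.
We have $\abs{\hat Q^n-\hat Q_1^n}\le n\abs{\hat Q_2}(\abs{\hat Q}^{n-1}+\abs{\hat Q_1}^{n-1})$, so the Cauchy--Schwarz inequality yields
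\begin{equation}
\sum_{2\le n\le n_0}\norm{Q^{*n}-Q_1^{*n}}_\infty
\lesssim L^{-d}R^{4-3d/2}R_\xi^{-\theta}\sum_{n\le R^2}n^{1-d/4}\lesssim\psi(x),
\end{equation}
because the last sum is $O(R^{1/2})$.

It remains to bound $Q_1^{*n}(x)$. Define
\begin{equation}
t=\frac1{\sqrt n}\wedge\frac{\log(\zeta R)}{2\zeta R},\qquad
Q'(y)=Q_1(y)\exp\Bigl\{\frac{t\,x\cdot y}{L\abs x}\Bigr\}.
\end{equation}
On the support of $Q_1$ we have $e^{t\nn y}\lesssim\nn y^{1/2}$.
Evenness and \eqref{eq:moments} then give $\norm{Q'}_2^2\lesssim L^{-d}$ and $\abs{\hat Q'(k)-\hat Q_1(k)}\lesssim t^2+tk_L$.
Therefore \eqref{eq:sup} applies to $Q'$ with $a=O(t^2+R^{-2})=O(1/n)$, and
\begin{equation}
\abs{Q_1^{*n}(x)}\lesssim L^{-d}n^{-d/2}e^{-tR}\lesssim L^{-d}n^{-d/2}(\sqrt n/R)^{d+2\theta},
\end{equation}
by the choice of $\zeta$.
The sum over $n\le n_0$ is $O(L^{-d}R^{-d-2\theta}n_0^{1+\theta})=O(\psi(x))$.
\end{proof}

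\section{Proof of Theorem~\ref{thm:main}} \label{sec:main}

Throughout this section the model is the Ising model or the self-avoiding walk.
We work on the torus $\T$, where continuity of the bootstrap function is automatic.

\subsection{Bootstrap argument}

The following proposition is proved in Section~\ref{sec:lace}. All of its constants are absolute.

\begin{proposition}[Lace expansion] \label{prop:lace}
There is an $\eps_0>0$ with the following property.
Let $G$ be the two-point function on $\T$ for an even coupling $J\ge0$, and suppose that $F=J*G$ is positive with $\I(F)\le\eps\le\eps_0$.
Then $G=\delta+J*G+\Pi*G$, where $\Pi(0)=O(\eps)$ and
\begin{equation} \label{eq:Pi}
\Pi(x)=[\kappa+O(\eps)]G(x)^3,\qquad(1-3\eps)F(x)\le G(x)\le F(x)\qquad(x\ne0).
\end{equation}
\end{proposition}

We record some consequences of $\I(F)\le\eps$.
Take $y=0$ and then $x=0$ in the first inequality of \eqref{eq:I}, and sum the second inequality over $x$. This gives
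\begin{equation} \label{eq:F_small}
\norm F_\infty\le\eps,\qquad\norm F_2^2\le\eps.
\end{equation}
By the Cauchy--Schwarz inequality, we also have
\begin{equation} \label{eq:four}
\sum_zF(z-a)F(b-z)F(z-a')F(b'-z)\le\eps F(b-a)F(b'-a').
\end{equation}

\begin{lemma}[Bootstrap] \label{lem:boot}
There is a $K_2=K_2(d,K_D)$ such that the following holds for $L\ge L_0(d,K_D)$.
For each $p\in[\half,p_c)$, the torus model with $J=pD$ obeys $\I(F)\le K_2L^{-d}$ for all sufficiently large $N$.
\end{lemma}

\begin{proof}
We start from a heavy-tailed kernel, for which the bound can be checked directly.
Let $D_0$ be the probability distribution proportional to $\varrho_1\1_{x\ne0}$, and put $D_t=(1-t)D_0+tD$.
After an increase of $K_D$, every $D_t$ with $t\in[0,1]$ obeys Assumption~\ref{ass:D}.
We deform $J=p'D_t$ by first increasing $t$ from $0$ to $1$ with $p'=\half$, and then increasing $p'$ to $p$.
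The quantity $\I(F)$ is continuous along the deformation.
The torus susceptibility is at most $2$ when $p'=\half$, since $G\le\delta+J*G$ (see Lemma~\ref{lem:step}).
By monotonicity and Lemma~\ref{lem:torus}, it is therefore bounded along the deformation by some $\chi_0$ independent of $N$.

At the start, $J\le F\le\sum_{n\ge1}J^{*n}$, and $F(0)\ge\sum_{y\neq 0}J(y)\tanh J(y)\gtrsim L^{-d}$.
By Lemma~\ref{lem:jump}, we get $F(x)\asymp\varrho_1(x)$ for $x\in[-N/2,N/2)^d$.
One of $y$ and $x-y$ has at least half the torus norm of $x$, so $F(y)F(x-y)/F(x)\lesssim F(y)+F(x-y)$.
Thus $\I(F)\le K_2L^{-d}$ at the start, for a constant $K_2$ which we take to be at least $4K_0$.

Suppose that $\I(F)\le\eps:=2K_2L^{-d}$ at some point of the deformation.
For large $L$, Proposition~\ref{prop:lace} applies and gives $0\le\Pi(x)\le2F(x)^3$ for $x\ne0$.
Define $A=1+O(\eps)$ and $Q$ by \eqref{eq:Q}.
Then $Q\ge\frac14D_t$, and $Ap'\le\norm Q_1\le1-1/(2\chi_0)$.
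In the notation of Proposition~\ref{prop:bridge}, we have $G=AS$ and
\begin{equation}
T=Q*S=F+(\Pi\1_{x\ne0})*G.
\end{equation}
By \eqref{eq:I} and \eqref{eq:F_small}, the last term is at most $2F^3+2F^3*F\le4\eps^2F$.
Hence $F\le T\le2F=2Ap'D_t*S\le2D_t*S$.
For large $N$, Proposition~\ref{prop:bridge} gives $\I(F)\le4\I(T)\le K_2L^{-d}$.
So $\I(F)$ never lies in $(K_2L^{-d},2K_2L^{-d}]$, and the lemma follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p\in[\half,p_c)$ and $\eps=K_2L^{-d}$.
By Lemma~\ref{lem:boot}, Proposition~\ref{prop:lace} applies on all large tori.
Along a subsequence of $N\to\infty$, the torus lace functions converge pointwise.
Lemma~\ref{lem:torus} allows us to pass to the limit in the convolution equation.
We obtain \eqref{eq:lace} on $\Zd$, with
\begin{equation} \label{eq:limit}
\Pi_p(0)=O(\eps),\qquad\Pi_p(x)=[\kappa+O(\eps)]G_p(x)^3\quad(x\ne0),\qquad\sum_{x\ne0}G_p(x)^2\le\eps.
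\end{equation}
These bounds are uniform in $p$, and $G_p\uparrow G_{p_c}$.
A further subsequential limit and dominated convergence give \eqref{eq:lace} and \eqref{eq:limit} at $p_c$.

Define $A_p=A$ and $\mu_pP=Q\ge0$ by \eqref{eq:Q}, with $\mu_p=\norm Q_1$.
For $p<p_c$ we have $1-\mu_p=A_p/\chi(p)$, and the same limit gives $\mu_{p_c}=1$.
Iteration of \eqref{eq:Q} yields
\begin{equation}
G_p=A_p\sum_{n<m}\mu_p^nP^{*n}+\mu_p^mP^{*m}*G_p.
\end{equation}
The last term tends to $0$ pointwise, because $G_p\in\ell^2$ and $\norm{P^{*m}}_2\to0$.
This proves \eqref{eq:rep}.
Equation \eqref{eq:kernel} and the estimates on $A_p$ and $\mu_p/p$ follow from \eqref{eq:limit}.
Finally, \eqref{eq:limit} bounds the critical bubble diagram by $1+\eps$, which implies $\chi(p)\asymp(p_c-p)\inv$ \cite{Aize82,BFF84,Slad06}.
This gives the last claim in \eqref{eq:params}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lace}} \label{sec:lace}

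We assume that $\I(F)\le\eps$, with $\eps$ small.
For the Ising model we use Griffiths' inequalities, and the bounds of Lebowitz \cite{Lebo74} and Aizenman \cite{Aize82} on the fourth cumulant of a finite ferromagnet in zero field:
\begin{equation} \label{eq:U4}
-2\sum_w\prod_{j=1}^4\langle\sigma_w\sigma_{x_j}\rangle\le U_4(x_1,x_2,x_3,x_4)\le0.
\end{equation}

\subsubsection*{Environments}

An \emph{environment} is an element $s\in[0,1]^\T$, and we write $[s]=\{w:s_w<1\}$.
Environments are multiplied pointwise.
Let $e_{x,\tau}$ be the environment equal to $\tau$ at $x$ and to $1$ elsewhere.

For the Ising model, put $\varphi_x=s_x\sigma_x$.
Let $Z^s$ and $\langle\cdot\rangle_s$ be the partition function and expectation for the weight $\exp\{\half\sum_{u,v}J(v-u)\varphi_u\varphi_v\}$.
Let $G^s(x,y)=\langle\varphi_x\varphi_y\rangle_s$, and let $\nu$ be Lebesgue measure on $[0,1]$.

For the self-avoiding walk, let $G^s(x,y)$ be the two-point function with an extra factor $s_w^2$ for each vertex $w$ of the walk.
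Let $Z^s=1$, and let $\nu$ be the unit mass at $0$.

For both models, define
\begin{equation}
\begin{aligned}
f^s(x,y)&=\delta_{x,y}+\sum_vJ(v-x)G^s(v,y),&\qquad E^s(x,y)&=\sum_vf^s(x,v)J(y-v),\\
u^s(x,\tau)&=\log\bigl(Z^s/Z^{se_{x,\tau}}\bigr),&q^s(x,\tau)&=s_x^2e^{-u^s(x,\tau)}.
\end{aligned}
\end{equation}
The functions $G^s$ and $E^s$ are symmetric in $x,y$.
The quantities $Z^s,G^s,f^s,E^s$ are nondecreasing in $s$ (by Griffiths' inequalities for the Ising model), so $0\le q^s\le1$.
When $s\equiv1$, we have $f^s(x,y)=f(y-x)$ and $E^s(x,y)=E(y-x)$, where $f=\delta+F$ and $E=J*f$.

\begin{lemma} \label{lem:step}
For all environments $s\le r$ and all $x,y\in\T$,
\begin{gather}
\label{eq:step}
G^s(x,y)=\int q^s(x,\tau)f^{se_{x,\tau}}(x,y)\,\nu(d\tau)\le s_x^2f^s(x,y),\\
\label{eq:diff}
0\le G^r(x,y)-G^s(x,y)\le\sum_w(r_w^2-s_w^2)f^r(w,x)f^r(w,y).
\end{gather}
Neither statement uses the hypothesis on $\I(F)$.
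\end{lemma}

\begin{proof}
For the self-avoiding walk, \eqref{eq:step} is the decomposition according to the first step.
For the Ising model, the function $\tau\mapsto Z^{se_{x,\tau}}\langle\sigma_x\varphi_y\rangle_{se_{x,\tau}}$ vanishes at $\tau=0$.
Since $\sigma_x^2=1$, its derivative is $s_xZ^{se_{x,\tau}}f^{se_{x,\tau}}(x,y)$. Therefore
\begin{equation} \label{eq:step_Ising}
\langle\sigma_x\varphi_y\rangle_s=s_x\int_0^1e^{-u^s(x,\tau)}f^{se_{x,\tau}}(x,y)\,d\tau\le s_xf^s(x,y),
\end{equation}
which gives \eqref{eq:step}.

For \eqref{eq:diff}, it suffices to show that $\partial_{s_w}G^s(x,y)\le2s_wf^s(w,x)f^s(w,y)$.
For the self-avoiding walk, this follows by cutting the walk at $w$.
For the Ising model, the upper bound of \eqref{eq:U4} gives
\begin{align}
\partial_{s_w}G^s(x,y)
&=\delta_{w,x}\langle\sigma_w\varphi_y\rangle_s+\delta_{w,y}\langle\sigma_w\varphi_x\rangle_s+\sum_vJ(v-w)\langle\varphi_x\varphi_y;\sigma_w\varphi_v\rangle_s\nonumber\\
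&\le f^s(w,x)\langle\sigma_w\varphi_y\rangle_s+f^s(w,y)\langle\sigma_w\varphi_x\rangle_s,
\end{align}
where the semicolon denotes a covariance. Now apply \eqref{eq:step_Ising}.
\end{proof}

\begin{lemma} \label{lem:basic}
We have $0\le u^s\le\eps$, $(1-3\eps)f\le G\le f$, and $F\le E\le(1+4\eps)F\le2F$. Also,
\begin{equation} \label{eq:E}
\abs{E^s(0,x)-F(x)}\le4\eps F(x)+4\sum_{w\in[s]}F(w)F(x-w).
\end{equation}
If $s\le r$ and $s_z=r_z$, then
\begin{equation} \label{eq:udiff}
0\le u^r(z,\tau)-u^s(z,\tau)\le\half(1-\tau^2)\sum_w(r_w^2-s_w^2)E(z-w)^2.
\end{equation}
\end{lemma}

\begin{proof}
For the self-avoiding walk, $u^s=0$. For the Ising model,
\begin{equation} \label{eq:u}
u^s(z,\tau)=\int_\tau^1\sum_vJ(v-z)G^{se_{z,t}}(v,z)\,\frac{dt}t.
\end{equation}
Since $G^{se_{z,t}}(v,z)\le tG(v-z)$, we get $0\le u^s\le F(0)\le\eps$.
For \eqref{eq:udiff}, we insert \eqref{eq:diff} into \eqref{eq:u}.
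We then use $\sum_vJ(v-z)f^{re_{z,t}}(w,v)\le E(z-w)$ and, for $w\ne z$, the bound $f^{re_{z,t}}(w,z)\le t^2E(z-w)$ that follows from \eqref{eq:step}.

For both models, $J\le F$ and \eqref{eq:F_small} imply $E(0)\le2\eps$.
By \eqref{eq:diff}, $f^{e_{0,\tau}}(0,y)\ge[1-E(0)]f(y)$.
Thus \eqref{eq:step} gives $(1-3\eps)f\le G\le f$, and convolution with $J$ gives the bounds on $E$.
Finally, \eqref{eq:diff} implies $0\le E(x)-E^s(0,x)\le\sum_{w\in[s]}E(w)E(x-w)$, which proves \eqref{eq:E}.
\end{proof}

\subsubsection*{The expansion}

A \emph{labelled path} $\gamma$ consists of vertices $\omega_0,\dots,\omega_n$ and labels $\tau_1,\dots,\tau_n\in[0,1]$.
We write $\int_{x\to y}d\gamma$ for the sum over $n\ge1$ and over vertices with $\omega_0=x$ and $\omega_n=y$, together with the integral over labels, with weight $\prod_{j=1}^nJ(\omega_j-\omega_{j-1})\nu(d\tau_j)$.
Put
\begin{equation}
r^{(j)}=\prod_{i=1}^je_{\omega_i,\tau_i},\qquad r(\gamma)=r^{(n)},\qquad
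W^s(\gamma)=\prod_{j=1}^nq^{sr^{(j-1)}}(\omega_j,\tau_j),
\end{equation}
where empty products equal $1$.
Note that $[r(\gamma)]\subset\{\omega_1,\dots,\omega_n\}$, and that a concatenation has weight $W^s(\gamma\circ\gamma')=W^s(\gamma)W^{sr(\gamma)}(\gamma')$.
Let $\gamma^-$ denote $\gamma$ without its last step.
Iteration of \eqref{eq:step} gives
\begin{equation} \label{eq:paths}
f^s(x,y)=\delta_{x,y}+\int_{x\to y}W^s(\gamma)\,d\gamma,\qquad E^s(x,y)=\int_{x\to y}W^s(\gamma^-)\,d\gamma.
\end{equation}
The remainder in this iteration vanishes.
Indeed, some vertex occurs $m\ge n/\abs\T$ times among $\omega_1,\dots,\omega_n$, and the factors of $W^s$ at that vertex integrate to at most $\prod_{i<m}\int\tau^{2i}\nu(d\tau)\le1/m!$.

We will often need to restrict paths to visit given vertices.
Cut the path at the visits, and apply \eqref{eq:paths} to the pieces, starting with the last one. This gives
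\begin{equation} \label{eq:visits}
\int_{x\to y}W^s(\gamma^-)\sum_{0<j_1<\dots<j_m<n}\ \prod_{i=1}^m\1_{\omega_{j_i}=w_i}\,d\gamma
\le2F(w_1-x)F(w_2-w_1)\cdots F(y-w_m).
\end{equation}

For a path $\gamma$ that ends at $z$, put $r=r(\gamma^-)$ and define
\begin{equation}
\Delta^s(\gamma)=q^r(z,\tau_n)-q^{sr}(z,\tau_n),\qquad\Kc^s(\gamma)=W^s(\gamma^-)\Delta^s(\gamma).
\end{equation}
We have $\abs{\Delta^s}\le1$. Let $V=\delta+2F^2$. By Lemma~\ref{lem:basic},
\begin{equation} \label{eq:Delta}
\Delta^s(\gamma)=r_z^2\,[1-s_z^2+O(\eps)],\qquad\abs{\Delta^s(\gamma)}\le\sum_{w\in[s]}V(z-w).
\end{equation}
The second bound is trivial if $z\in[s]$, and otherwise it follows from \eqref{eq:udiff}.

We apply the identity $\prod_ja_j-\prod_jb_j=\sum_i(\prod_{j<i}b_j)(a_i-b_i)\prod_{j>i}a_j$ to $W^1(\gamma)-W^s(\gamma)$, and we integrate over the part of the path after time $i$. The result is
\begin{equation} \label{eq:telescope}
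f^s(x,y)=f(y-x)-\sum_z\int_{x\to z}\Kc^s(\gamma)f^{r(\gamma)}(z,y)\,d\gamma.
\end{equation}
The last factor does not involve $s$, so the identity can be iterated without accumulating environments.
We start from \eqref{eq:step} with $s\equiv1$, and define
\begin{equation} \label{eq:hm}
h^{(m)}(x)=\int\nu(d\tau)\,q^1(0,\tau)\int\Kc^{e_{0,\tau}}(\gamma_1)\Kc^{r(\gamma_1)}(\gamma_2)\cdots\Kc^{r(\gamma_{m-1})}(\gamma_m)\,d\gamma_1\cdots d\gamma_m.
\end{equation}
The inner integral is over consecutive paths leading from $0$ to $x$, and it is read as $\delta(x)$ when $m=0$.
Let $\bar h^{(m)}$ be the same expression with $\abs\Kc$ in place of $\Kc$. Then
\begin{equation} \label{eq:remainder}
\Bigl|G-\sum_{j<m}(-1)^jh^{(j)}*f\Bigr|\le\bar h^{(m)}*f.
\end{equation}

\subsubsection*{Diagrammatic estimates}

Let $U=\eps\delta+F^2$. By \eqref{eq:I} and \eqref{eq:F_small}, we have $Ff\le U$, $U*U\le3\eps U$, and $U*V\le2U$.

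\begin{lemma} \label{lem:diagrams}
We have $\bar h^{(1)}\le2FV$, and $\bar h^{(m)}\le16(12\eps)^{m-2}FU$ for $m\ge2$.
\end{lemma}

\begin{proof}
Let $M_m(z,w)$ be the contribution to $\bar h^{(m)}(z)$ from paths with $w\in[r(\gamma_m)]$, and let $M_0(z,w)=\delta(z)\delta(w)$.
Suppose that a function $y_m$ satisfies
\begin{equation} \label{eq:ym}
\sum_zM_m(z,w)F(a-z)\le y_m(w)F(a)\qquad(w,a\in\T).
\end{equation}
We integrate over $\gamma_{m+1}$, using \eqref{eq:paths}, \eqref{eq:visits} and \eqref{eq:Delta}, and obtain
\begin{equation} \label{eq:M}
\bar h^{(m+1)}\le2F\cdot(y_m*V),\qquad M_{m+1}(z,w)\le2(y_m*V)(z)F(w)f(z-w).
\end{equation}
To continue the induction, we use $Ff\le U$, \eqref{eq:I} and \eqref{eq:four}, which give
\begin{equation} \label{eq:two}
\begin{aligned}
\sum_z\delta(z)F(w)f(z-w)F(a-z)&\le U(w)F(a),\\
\sum_zF(z)^2F(w)f(z-w)F(a-z)&\le2\eps U(w)F(a).
\end{aligned}
\end{equation}
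Starting from $y_0=\delta$, we can therefore take $y_1=4U$, and then $y_{m+1}=12\eps y_m$ for $m\ge1$.
The lemma follows from \eqref{eq:M}.
\end{proof}

\subsubsection*{The leading terms}

Let $\lambda=\int(1-\tau^2)\nu(d\tau)$. Thus $\lambda=1$ for the self-avoiding walk and $\lambda=\frac23$ for the Ising model.

\begin{lemma} \label{lem:leading}
Let $x\ne0$. Then $h^{(2)}(x)=[\lambda^2+O(\eps)]F(x)^3$.
For the self-avoiding walk $h^{(1)}(x)=0$, and for the Ising model $h^{(1)}(x)=-[\half\lambda^2+O(\eps)]F(x)^3$.
\end{lemma}

\begin{proof}
Fix $\tau$ and write $e=e_{0,\tau}$.
Consider the measure $\m(d\gamma)=W^e(\gamma^-)d\gamma$ on paths from $0$ to $x$.
Under $\m$, the last label $\tau_n$ has law $\nu$ and is independent of the rest of the path.
We use the following two facts.
\begin{enumerate}
\item[(a)] The total mass of $\m$ is $[1+O(\eps)]F(x)$. The paths that visit $0$ or $x$ at some time $0<j<n$ have mass $O(\eps F(x))$.
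\item[(b)] If $[s(\gamma)]\subset\{\omega_0,\dots,\omega_n\}$ for every $\gamma$, then $\int\abs{E^{s(\gamma)}(0,x)-F(x)}\,\m(d\gamma)\lesssim\eps F(x)^2$.
\end{enumerate}
Fact (a) follows from \eqref{eq:E}, \eqref{eq:visits} and $F(0)\le\eps$.
For (b) we apply \eqref{eq:E}. The terms with $w\in\{0,x\}$ are $O(\eps F(x))$ before integration. By \eqref{eq:visits}, the others integrate to $O((F^2*F^2)(x))$.

\smallskip\noindent\emph{The term $h^{(2)}$.}
By \eqref{eq:M} and the second line of \eqref{eq:two}, the paths $\gamma_1$ that do not end at $0$ contribute $O(\eps F(x)^3)$.
By \eqref{eq:Delta} and \eqref{eq:M}, the loops $\gamma_1$ with $x\notin[r(\gamma_1)]$ contribute $O(F(x)(U*F^2)(x))=O(\eps F(x)^3)$.
We are left with the loops for which $x\in[r(\gamma_1)]$. Their total weight $\int W^e(\gamma_1^-)d\gamma_1$ is at most $2F(x)^2$.

For any $s$, the first formula of \eqref{eq:Delta}, together with \eqref{eq:E} and \eqref{eq:visits}, gives
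\begin{equation}
\int_{0\to x}\Kc^s(\gamma_2)\,d\gamma_2=(1-s_x^2)F(x)+O\Bigl(\eps F(x)+\sum_{w\in[s]\setminus\{0,x\}}F(w)F(x-w)\Bigr).
\end{equation}
We take $s=r(\gamma_1)$.
For $w\notin\{0,x\}$, the loops through both $x$ and $w$ have weight at most $4F(x)F(w)F(x-w)$, by \eqref{eq:visits}.
The error term therefore contributes $O(\eps F(x)^3)$, and
\begin{equation} \label{eq:h2}
h^{(2)}(x)=F(x)\int\nu(d\tau)\int_{0\to0}\Kc^e(\gamma_1)\,[1-r(\gamma_1)_x^2]\,d\gamma_1+O(\eps F(x)^3).
\end{equation}

Suppose that $\gamma_1$ visits $x$ only once, at time $j$, and does not return to $0$ before its last step.
Then the integrand is $W^e(\gamma_1^-)[(1-\tau^2)(1-\tau_j^2)+O(\eps)]$.
By \eqref{eq:visits}, the other loops through $x$ have weight $O(\eps F(x)^2)$, even when each is counted once for each of its visits to $x$.
We cut the loop at a visit to $x$. Up to $O(\eps F(x)^2)$, the inner integral of \eqref{eq:h2} becomes
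\begin{equation}
(1-\tau^2)\int_{0\to x}W^e(\gamma)(1-\tau_n^2)E^{er(\gamma)}(x,0)\,d\gamma=(1-\tau^2)[\lambda+O(\eps)]F(x)^2.
\end{equation}
The equality follows from (a) and (b), because the last factor of $W^e(\gamma)$ is $1+O(\eps)$ unless $\gamma$ visits $x$ earlier.
Integration over $\tau$ proves the claim for $h^{(2)}$.

\smallskip\noindent\emph{The term $h^{(1)}$.}
With $r=r(\gamma^-)$, we have
\begin{equation} \label{eq:h1}
-h^{(1)}(x)=[1+O(\eps)]\int\nu(d\tau)\int r_x^2\,\bigl[u^r(x,\tau_n)-u^{er}(x,\tau_n)\bigr]\,\m(d\gamma),
\end{equation}
since the integrand is nonnegative and $0\le u\le\eps$.
This vanishes for the self-avoiding walk.
For the Ising model, \eqref{eq:udiff} bounds the difference in square brackets by $\half(1-\tau^2)(1-\tau_n^2)E(x)^2$.
With (a), this gives the required upper bound on $-h^{(1)}(x)$.

For the lower bound we keep only the paths with $r_0=r_x=1$.
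Let $s$ agree with $r$ off $\{0,x\}$. Then
\begin{equation} \label{eq:mixed}
u^r(x,\tau_n)-u^{er}(x,\tau_n)=\int_\tau^1ds_0\int_{\tau_n}^1ds_x\;\partial_{s_0}\partial_{s_x}\log Z^s.
\end{equation}
Put $H_y=\sum_vJ(v-y)\varphi_v$, so that $E^s(0,x)=J(x)+\langle H_0H_x\rangle_s$.
By the lower bound of \eqref{eq:U4} and $GF\le U$,
\begin{align}
\partial_{s_0}\partial_{s_x}\log Z^s
&=J(x)\langle\sigma_0\sigma_x\rangle_s+\langle\sigma_0H_0;\sigma_xH_x\rangle_s\nonumber\\
&\ge\langle\sigma_0\sigma_x\rangle_sE^s(0,x)+\langle\sigma_0H_x\rangle_s\langle H_0\sigma_x\rangle_s-2(U*U)(x).
\end{align}
Let $E^\circ\le E^s(0,x)$ be the value of $E^s(0,x)$ at $s_0=s_x=0$.
By \eqref{eq:step_Ising} and monotonicity,
\begin{equation}
\begin{gathered}
\langle\sigma_0H_x\rangle_s\ge(1-\eps)s_0E^\circ,\qquad\langle H_0\sigma_x\rangle_s\ge(1-\eps)s_xE^\circ,\\
\langle\sigma_0\sigma_x\rangle_s\ge(1-\eps)s_0\langle H_0\sigma_x\rangle_{se_{0,0}}\ge(1-\eps)^2s_0s_xE^\circ.
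\end{gathered}
\end{equation}
Hence \eqref{eq:mixed} is at least $\half(1-\tau^2)(1-\tau_n^2)(E^\circ)^2-O(\eps F(x)^2)$.
We insert this into \eqref{eq:h1} and use $(E^\circ)^2\ge F(x)^2-2F(x)\abs{E^\circ-F(x)}$.
Facts (a) and (b) then give the lower bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lace}]
By \eqref{eq:remainder} and Lemma~\ref{lem:diagrams}, $G=h*f$ with $h=\sum_{m\ge0}(-1)^mh^{(m)}$, and $h(0)=1+O(\eps)$.
For $x\ne0$, Lemmas~\ref{lem:diagrams} and~\ref{lem:leading} give $h(x)=[\kappa+O(\eps)]F(x)^3$; for the Ising model, note that $\frac32\lambda^2=\frac23$.

As in \cite{LS-spread,Liu25}, we invert $h$ by a Neumann series.
The function $X=\eps\delta+F^3$ satisfies $\abs{h-\delta}\lesssim X$, and $X*X\le3\eps X$ by \eqref{eq:I}. Therefore
\begin{equation} \label{eq:Neumann}
\Pi:=-\sum_{n\ge1}(\delta-h)^{*n}=h-\delta+O(\eps X),
\end{equation}
and $(\delta-\Pi)*h=\delta$.
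Convolution of $G=h*f$ with $\delta-\Pi$ gives $G-\Pi*G=\delta+J*G$.
The comparison of $G$ with $F$ in Lemma~\ref{lem:basic} completes the proof of \eqref{eq:Pi}.
\end{proof}

\section{Proof of Theorem~\ref{thm:perc}} \label{sec:perc}

We now consider percolation on $\Zd$, under the hypotheses of Theorem~\ref{thm:perc}.
For $p\in[\half,p_c)$, define $\psi$ by \eqref{eq:psi} with
\begin{equation}
\theta=\half(\alpha+4-d)>0,\qquad\xi=\chi(p)^{1/2}.
\end{equation}
Then $\chi_*=L^{d/\theta}$. Since $2(d-2)+2\theta=d+\alpha$, we also have
\begin{equation} \label{eq:psi_rho}
\varrho_\alpha\lesssim L^d\psi^2\le\xi^{2\theta}\varrho_\alpha.
\end{equation}

\subsection{Bootstrap argument}

Let $c_0=c_0(d,\alpha,K_D)$ be a small constant, chosen in the proof of Lemma~\ref{lem:boot_perc}, and let $K_1$ be given by Proposition~\ref{prop:signed}. Define
\begin{equation}
b(p)=p\vee\sup_{x\ne0}\frac{G_p(x)}{K_1\psi(x)},\qquad\eta=L^{-d/3}.
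\end{equation}
The next proposition is proved in Section~\ref{sec:lace_perc}.

\begin{proposition}[Lace expansion] \label{prop:lace_perc}
Let $L$ be large. If $p\in[\half,p_c)$ and $b(p)\le3$, then \eqref{eq:lace} holds with an even function $\Pi_p$ that obeys $\abs{\Pi_p}\lesssim\eta\delta+\psi^2$ and
\begin{equation} \label{eq:Pi_perc}
\Pi_p(x)\le-\half G_p(x)^2+J(x)^2+O(\eta\psi(x)^2)\qquad(x\ne0).
\end{equation}
\end{proposition}

\begin{lemma}[Bootstrap] \label{lem:boot_perc}
Let $L$ be large. For all $p\in[\half,p_c)$ we have $b(p)\le2$ and $\hat G_p(k)\asymp(\xi^{-2}+k_L^2)\inv$.
\end{lemma}

\begin{proof}
The functions $G_p(x)$ and $\chi(p)$ are continuous in $p<p_c$.
By Lemma~\ref{lem:tail} and \eqref{eq:psi_rho}, $G_p(x)/\psi(x)\to0$ as $\abs x\to\infty$, locally uniformly in $p<p_c$.
Hence $b$ is continuous.
Since $G_{1/2}\le\sum_{n\ge0}(\half D)^{*n}$, and since $\half D$ obeys \eqref{eq:signed_hyp} for small $c_0$, we have $b(\half)\le1$.

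Suppose that $b(p)\le3$, and define $A=1+O(\eta)$ and $Q$ by \eqref{eq:Q}.
Because $d>6$, we have $\sum_{x\ne0}\abs{\Pi_p(x)}\,\nn x^2=O(L^{-d})$. Therefore
\begin{equation} \label{eq:Qhat}
\hat Q(k)=Ap\hat D(k)+O(L^{-d}),\qquad
1-\hat Q(k)=A\xi^{-2}+Ap[1-\hat D(k)]+O(L^{-d}k_L^2).
\end{equation}
At $k=0$, these give $Ap\le1+O(L^{-d})$, and so $p\le2$.

By \eqref{eq:D_lower} and $\alpha>2$, we have $1-\hat D(k)\asymp k_L^2$.
We also have $1+\hat D(k)\gtrsim1$. This follows from \eqref{eq:D_lower} by pairing $y\in B_{L/2}$ with $2y$ and using $2+\cos t+\cos2t\ge\frac78$.
By \eqref{eq:psi_rho} and \eqref{eq:Qhat}, $Q$ thus obeys \eqref{eq:signed_hyp} for large $L$.
The constant $c_0$ can be chosen independently of $K_1$, because every error that involves $K_1$ carries a negative power of $L$.
Now $G_p=A\sum_{n\ge0}Q^{*n}$, and Proposition~\ref{prop:signed} gives $b(p)\le2$.

By continuity, $b\le2$ on $[\half,p_c)$.
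The estimate on $\hat G_p=A/(1-\hat Q)$ follows from \eqref{eq:Qhat}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perc}]
Under the hypotheses of (ii), Proposition~\ref{prop:lace_perc} and \eqref{eq:psi_rho} give $\abs{\Pi_p(x)}\lesssim L^{-d}\chi(p)^\theta D(x)$ for $x\ne0$.
If $c$ is small, then $Q\ge0$, and \eqref{eq:rep} follows.

For (i), define $R$ by $R^{2\theta}=C_1L^d$, with $C_1$ a large constant.
Suppose first that $p<p_c$ and $\chi(p)\ge R^2=C_1^{1/\theta}\chi_*$.
Let $B=B_{RL}$. When $\abs k$ is at most a small multiple of $1/(RL)$, we have $\abs{\hat\1_B(k)}\ge\half\abs B$ and, by Lemma~\ref{lem:boot_perc}, $\hat G_p(k)\gtrsim R^2$. Since $\hat G_p\ge0$ everywhere,
\begin{equation}
\sum_{x\in B_{2RL}}G_p(x)\ge\frac1{\abs B}\int_{[-\pi,\pi]^d}\hat G_p(k)\abs{\hat\1_B(k)}^2\frac{dk}{(2\pi)^d}\gtrsim R^2.
\end{equation}
On the other hand, $b(p)\le2$ shows that the points with $\nn x\le c_1R$ contribute at most $1+O(c_1^2R^2)$ to the sum.
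We fix $c_1$ small, independently of $C_1$. There is then an $x\in B_{2RL}$ with
\begin{equation}
\nn x\ge c_1R,\qquad G_p(x)\gtrsim L^{-d}R^{2-d}\gtrsim\psi(x).
\end{equation}
For this $x$ and large $L$, \eqref{eq:Pi_perc} gives
\begin{equation} \label{eq:negative}
J(x)+\Pi_p(x)\le C_2L^{-d}R^{-d-\alpha}-c_2L^{-2d}R^{4-2d}
=\Bigl(\frac{C_2}{C_1}-c_2\Bigr)L^{-2d}R^{4-2d},
\end{equation}
with $c_2,C_2>0$ independent of $C_1$.
We choose $C_1$ so that the right-hand side is negative. By \eqref{eq:necessary}, there is no representation.

Finally, let $p\uparrow p_c$.
The functions $\Pi_p$ are bounded by a fixed summable function, so along a subsequence they converge in $\ell^1$ to a function that satisfies \eqref{eq:lace} at $p_c$.
The finite set $B_{2RL}$ and the right-hand side of \eqref{eq:negative} do not depend on $p$.
Hence \eqref{eq:negative} holds at $p_c$ for some $x\ne0$, and \eqref{eq:necessary} applies again.
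\end{proof}

\subsection{Proof of Proposition~\ref{prop:lace_perc}} \label{sec:lace_perc}

Write $G=G_p$ and $F=J*G$.
We recall the Hara--Slade expansion and its bounds by the BK inequality \cite{HS90}, \cite[Chapter~10]{Slad06}.
For $p<p_c$, there are even functions $\pi^{(m)}\ge0$ such that
\begin{equation} \label{eq:HS}
\Bigl|G-\Bigl(\delta+\sum_{j=0}^m(-1)^j\pi^{(j)}\Bigr)*(\delta+F)\Bigr|\le\pi^{(m)}*F\qquad(m\ge1).
\end{equation}
Write $0\Leftrightarrow x$ if $x=0$ or there are two bond-disjoint occupied paths from $0$ to $x$.
Say that $v$ is connected to $x$ \emph{through} a set $\mathcal A$ if $v\leftrightarrow x$ and every occupied path from $v$ to $x$ contains a vertex of $\mathcal A$.
Let $\mathcal E(v,x;\mathcal A)$ be the event that this occurs, and that there is no directed pivotal bond $(u',v')$ for $v\leftrightarrow x$ with $v$ connected to $u'$ through $\mathcal A$.
Let $\mathcal C^{uv}$ be the cluster of $0$ after the bond $\{u,v\}$ is made vacant. Then
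\begin{equation} \label{eq:pi01}
\pi^{(0)}(x)=\P_p(0\Leftrightarrow x)-\delta(x),\qquad
\pi^{(1)}(x)=\sum_{u,v}J(v-u)\,\E_p\Bigl[\1_{0\Leftrightarrow u}\,\P_p(\mathcal E(v,x;\mathcal A))\big|_{\mathcal A=\mathcal C^{uv}}\Bigr].
\end{equation}
The diagrammatic bounds can be written recursively as
\begin{equation} \label{eq:BK}
\pi^{(m)}(x)\le\sum_{t,w}Y_{m-1}(t,w)G(t-w)G(x-t)G(x-w)\qquad(m\ge1),
\end{equation}
where
\begin{align}
Y_0(a,w)&=\sum_{u,y}G(u)G(y)G(u-y)G(w-y)F(a-u),\nonumber\\
\label{eq:Y}
Y_m(a,w')&=\sum_{t,w,u,y}\bigl[Y_{m-1}(y,w)G(u-t)+Y_{m-1}(t,w)G(u-y)\bigr]\\
&\hspace{4em}\times G(t-y)G(t-w)G(u-w)G(w'-y)F(a-u).\nonumber
\end{align}

We estimate the diagrams in $x$-space, in the spirit of \cite{HHS03}, but we keep enough small factors to isolate the first two coefficients.
Let $\Psi=\delta+\psi/\eta$.

\begin{lemma} \label{lem:triangle}
Uniformly in $\xi\ge1$, we have $\psi^2*\psi\lesssim L^{-d}\psi$, $\psi^2*\psi^2\lesssim L^{-d}\psi^2$, and
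\begin{equation} \label{eq:triangle}
\sum_{y,w}\Psi(y-z)\Psi(w-z)\Psi(y-w)\Psi(a-y)\Psi(b-w)\lesssim\Psi(a-z)\Psi(b-z).
\end{equation}
\end{lemma}

\begin{proof}
One of $y$ and $x-y$ has norm at least $\abs x/2$. For $g\in\{\psi,\Psi\}$, this gives
\begin{equation} \label{eq:3G}
g(y)g(x-y)\lesssim g(x)[g(y)+g(x-y)].
\end{equation}
Since $d>6$, we have $\norm{\psi^{*j}}_\infty\lesssim L^{-d}$ for $j=1,2,3$.
The first two claims follow from \eqref{eq:3G} and the case $j=2$.
Two applications of \eqref{eq:3G} bound the left-hand side of \eqref{eq:triangle} by a multiple of $\Psi(a-z)\Psi(b-z)\norm{\Psi^{*3}}_\infty$.
The last norm is $O(1)$ because $\eta^3=L^{-d}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lace_perc}]
By $b(p)\le3$, \eqref{eq:psi_rho} and Lemma~\ref{lem:triangle}, we have $J\le F\lesssim\psi$. Thus
\begin{equation} \label{eq:lines}
G\lesssim\Psi,\qquad G\1_{x\ne0}\lesssim\eta\Psi,\qquad F\lesssim\eta\Psi.
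\end{equation}

\emph{Higher coefficients.}
Replace every $G$ and $F$ in \eqref{eq:BK}--\eqref{eq:Y} by $\Psi$.
We claim that $Y_m(a,w)$ is then at most $C^{m+1}\Psi(a)\Psi(w)$.
For $m=0$, this is \eqref{eq:triangle}.
In the inductive step, we first sum over $t,w$ using \eqref{eq:triangle}, with $z=u$ for the first term of \eqref{eq:Y} and $z=0$ for the second.
In both cases what remains is the diagram for $Y_0$, which proves the claim.
One more application of \eqref{eq:triangle} bounds the modified right-hand side of \eqref{eq:BK} by $C^{m+1}\Psi(x)^2$.

Each diagram for $\pi^{(m)}(x)$ has $m$ lines $F$, and it contains a chain of $3m$ lines $G$ from $0$ to $x$.
If $x\ne0$, some line of this chain has a nonzero argument.
By \eqref{eq:lines}, after an increase of $C$,
\begin{equation} \label{eq:pim}
\pi^{(m)}(0)\le(C\eta)^m,\qquad\pi^{(m)}(x)\le C^m\eta^{m+1}\Psi(x)^2=C^m\eta^{m-1}\psi(x)^2\qquad(m\ge1,\ x\ne0).
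\end{equation}

\emph{The first two coefficients.}
Let $x\ne0$.
Two bond-disjoint paths from $0$ to $x$ begin with distinct bonds.
We sum over the \emph{unordered} pair of these bonds and apply the BK inequality, to get
\begin{equation} \label{eq:pi0}
\pi^{(0)}(x)\le\half F(x)^2.
\end{equation}

For a lower bound on $\pi^{(1)}(x)$, we keep only $u=0$ and $x\in\mathcal C^{0v}$ in \eqref{eq:pi01}.
Suppose that $x\in\mathcal A$ and $v\leftrightarrow x$, but that $\mathcal E(v,x;\mathcal A)$ fails.
Then an occupied self-avoiding path from $v$ to $x$ visits some $w\in\mathcal A\setminus\{x\}$. By the BK inequality,
\begin{equation}
\P_p(\mathcal E(v,x;\mathcal A))\ge G(x-v)-\sum_{w\in\mathcal A\setminus\{x\}}G(w-v)G(x-w)\qquad(x\in\mathcal A).
\end{equation}
We also have $\P_p(x\in\mathcal C^{0v})\ge G(x)-J(v)G(x-v)$, and the tree-graph bound $\P_p(0\leftrightarrow x,\,0\leftrightarrow w)\le\sum_yG(y)G(x-y)G(w-y)$ of \cite{AN84}. Together these give
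\begin{equation}
\pi^{(1)}(x)\ge G(x)F(x)-(J^2*G^2)(x)-\sum_{y}\sum_{w\ne x}G(y)G(x-y)G(w-y)F(w)G(x-w).
\end{equation}
In the double sum, \eqref{eq:lines} provides a factor $\eta$ from $F(w)$, from $G(x-w)$, and from one of $G(y)$ and $G(x-y)$.
By \eqref{eq:triangle}, the sum is $O(\eta^3\Psi(x)^2)=O(\eta\psi(x)^2)$.
Also $J^2*G^2\le J^2+O(L^{-d}\psi^2)$, by Lemma~\ref{lem:triangle}. Therefore
\begin{equation} \label{eq:pi1}
\pi^{(1)}(x)\ge G(x)F(x)-J(x)^2-O(\eta\psi(x)^2).
\end{equation}

\emph{Conclusion.}
By \eqref{eq:HS}, \eqref{eq:pim} and \eqref{eq:pi0}, we have $G=h*(\delta+F)$ with $h=\delta+\sum_{m\ge0}(-1)^m\pi^{(m)}$, and $\abs{h-\delta}\lesssim X:=\eta\delta+\psi^2$.
With Lemma~\ref{lem:triangle}, this implies $\abs{G(x)-F(x)}\lesssim\eta\psi(x)$ for $x\ne0$.
Since $\half F^2-GF=\half(F-G)^2-\half G^2$, the bounds \eqref{eq:pim}, \eqref{eq:pi0} and \eqref{eq:pi1} yield
\begin{equation}
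h(x)\le-\half G(x)^2+J(x)^2+O(\eta\psi(x)^2)\qquad(x\ne0).
\end{equation}
By Lemma~\ref{lem:triangle}, $X*X\lesssim\eta X$.
The Neumann series of \eqref{eq:Neumann} therefore defines a function $\Pi_p=h-\delta+O(\eta X)$ that satisfies \eqref{eq:lace}. It obeys both of the stated bounds.
\end{proof}

\appendix

\section{Subcritical estimates}

The following standard facts are included for completeness.

\begin{lemma} \label{lem:jump}
If $0\le\vartheta\le C_0\varrho_\alpha$ on $\Zd$ and $\norm\vartheta_1\le\half$, then $\sum_{n\ge1}\vartheta^{*n}\le C(d,\alpha)C_0\varrho_\alpha$.
\end{lemma}

\begin{proof}
If $n$ steps sum to $x$, then one of them has length at least $\abs x/n$.
Hence $\vartheta^{*n}(x)\le n^{1+d+\alpha}2^{1-n}C_0\varrho_\alpha(x)$.
\end{proof}

\begin{lemma} \label{lem:tail}
For percolation with $D\le K_D\varrho_\alpha$ and $p<p_c$, there is a constant $C_{p,L}$ such that $G_p\le C_{p,L}\varrho_\alpha$.
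\end{lemma}

\begin{proof}
Let $\Lambda\ni0$ be a box. The BK inequality gives $G_p\le\1_\Lambda+\vartheta*G_p$, with $\vartheta=\1_{\Lambda^c}\,[J*(\1_\Lambda G_p)]$.
Since $\chi(p)<\infty$, we can choose $\Lambda$ so that $\norm\vartheta_1\le\half$.
Now iterate and apply Lemma~\ref{lem:jump}.
\end{proof}

\begin{lemma} \label{lem:torus}
Consider the Ising model or the self-avoiding walk with $0<p<p_c$, and let $G^\T$ be the torus two-point function.
Then $G^\T\to G_p$ pointwise as $N\to\infty$.
For large $N$, the function $G^\T$ is bounded by the periodisation of a summable function that does not depend on $N$.
\end{lemma}

\begin{proof}
A self-avoiding walk on $\T$ lifts to self-avoiding walks on $\Zd$, so $G^\T$ is at most the periodisation of $G_p$.
Conversely, each self-avoiding walk on $\Zd$ projects to one on $\T$ when $N$ is large.
This proves both claims for the self-avoiding walk.

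For the Ising model, every limit point of the torus measures is a Gibbs state, and the Gibbs state is unique for $p<p_c$ \cite{ABF87,LM72}.
This gives pointwise convergence.
For the bound, choose a box $\Lambda\ni0$ for which $\vartheta=2\,\1_{\Lambda^c}(J*G_p)$ has $\norm\vartheta_1\le\half$.
The Simon--Lieb inequality, in the form of \cite[Lemma~2.7]{DT16}, implies on the torus that
\begin{equation}
G^\T(x)\le\sum_{u\in\Lambda}\sum_{v\in\T\setminus\Lambda}\langle\sigma_0\sigma_u\rangle_\Lambda J(v-u)G^\T(x-v)\qquad(x\notin\Lambda),
\end{equation}
where $\langle\cdot\rangle_\Lambda$ retains only the periodised couplings inside $\Lambda$.
These couplings converge to those of $\Zd$, so $\langle\sigma_0\sigma_u\rangle_\Lambda\le2G_p(u)$ for large $N$.
Thus $G^\T\le\1_\Lambda+\vartheta*G^\T$, and $G^\T$ is at most the periodisation of $\sum_{n\ge0}\vartheta^{*n}*\1_\Lambda$.
\end{proof}

\end{document}
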